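\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Harmonic Measures and the Horocycle Flow on Foliations by Hyperbolic Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\La$ be a compact union of hyperbolic leaves in a smooth foliation of a closed $3$-manifold. We prove that, with one explicit kind of exception, found only on torus bundles, every probability measure on $T^1\La$ invariant under the horocycle flow is invariant under the geodesic flow. A probability measure on $\La$ is then harmonic if and only if it lifts to a measure invariant under the horocycle flow alone, and this lift is unique.
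\end{abstract}

\section*{Introduction}

Let $\La$ be a compact lamination by hyperbolic Riemann surfaces, each carrying its Poincar\'e metric. The \emph{harmonic} measures of $\La$ are known to correspond to the measures on the unit tangent bundle $T^1\La$ that are preserved by both the geodesic and the horocycle flows. We show that, for foliations of $3$-manifolds, the geodesic flow can be deleted from this statement. All measures in this paper are Borel probability measures, except for transverse measures and Lebesgue measure.

There is one obstruction. Call $\La$ an \emph{affine suspension} if there are $\ell>0$ and a continuous map $\psi:\La\to\R/\ell\Z$ such that every leaf has a uniformization by the upper half-plane in which $\psi(w)=-\log\operatorname{Im}w \bmod \ell$. The familiar example is a weak foliation of the suspension flow of a hyperbolic toral automorphism with positive eigenvalues, with its homogeneous metric (see \cite{MMV}).

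\begin{maintheorem}
Let $\Fc$ be a smooth foliation by Riemann surfaces of a closed connected $3$-manifold $M$, and let $\La\subset M$ be a compact union of hyperbolic leaves.
\begin{enumerate}
\item If $\La$ is not an affine suspension, then every measure on $T^1\La$ invariant under the horocycle flow is invariant under the geodesic flow. Moreover, a measure on $\La$ is harmonic if and only if it is the projection of a measure invariant under the horocycle flow.
\item If $\La$ is an affine suspension, both of these assertions fail. In that case $\La=M$, and $M$ is a torus bundle over the circle.
\item In all cases, a harmonic measure has exactly one lift to $T^1\La$ that is invariant under the horocycle flow.
\end{enumerate}
\end{maintheorem}

We assume neither minimality nor anything about compact leaves or transverse invariant measures. The map $v\mapsto -v$ exchanges the two horocycle flows, so it does not matter which one is meant. We use the unstable one.

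Mart\'\i nez \cite{Martinez} proved that every harmonic measure has a horocycle-invariant lift. Part 1 is the converse. The Main Theorem should be compared with the following result, which it sharpens for foliations of $3$-manifolds.

\begin{theorem*}[Bakhtin--Mart\'\i nez \cite{BM}]
For any compact lamination $\La$ by hyperbolic Riemann surfaces, projection to $\La$ is a bijection from the measures on $T^1\La$ invariant under both the geodesic and the horocycle flows onto the harmonic measures.
\end{theorem*}

This bijection was extended to locally symmetric leaves by Connell and Mart\'\i nez \cite{CM}, and to negatively curved leaves by Alvarez \cite{Alvarez}. Both extensions require invariance under the geodesic flow or its higher rank analogue. Less is known about the horocycle flow by itself. Its unique ergodicity was proved by Furstenberg \cite{Furstenberg} for a compact surface, by Bonatti and G\'omez-Mont \cite{BG} and Bonatti, Eskin and Wilkinson \cite{BEW} for certain flat projective bundles, and by Alcalde Cuesta, Dal'Bo, Mart\'\i nez and Verjovsky \cite{ADMV} for minimal Riemannian foliations. For general minimal foliations of $3$-manifolds, Matsumoto \cite{Mat1} showed that the horocycle flow is minimal whenever the joint action of the two flows is. We obtain a classification: in the situation of part 1, there is exactly one ergodic measure for each minimal set of $\La$, and there are no others.

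In Section 1 we reduce the Main Theorem to three statements. Theorem 1, proved in Section 2, describes the invariant measures over a minimal set with contracting holonomy, in any codimension.

Theorem 2, proved in Section 3, says that ergodic measures live over minimal sets. The difficulty comes from compact leaves, near which we have no contraction. We use instead a damped wave equation satisfied by the images of the measure under the geodesic flow.

Section 4 contains the proof of Theorem 3, a strengthening of the uniqueness statement of \cite{BM} that holds on every compact lamination.

In Section 5 we give the classification and extend the results to transversely conformal foliations without invariant measure. We also show that part 1 is false in dimension $4$, and that part 3 is false for general compact laminations.

\section{Harmonic measures as projections of measures invariant under the horocycle flow}

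\subsection{Foliations and harmonic measures}

Unless otherwise stated, $\Fc$ is a $C^\infty$ foliation by Riemann surfaces of a closed connected manifold $M$ of any dimension, and $\La$ is a compact union of hyperbolic leaves. Smoothness refers to the conformal structure as well. The Poincar\'e metric and its leafwise derivatives are continuous on $\La$ \cite{Candel1}, and the metric is H\"older continuous \cite[Theorem 2.1]{DNS}. The injectivity radius of the leaves is bounded away from zero.

We write $\nabla$ and $\Delta$ for the leafwise gradient and Laplacian. A measure $\mu$ on $\La$ is harmonic if $\int\Delta F\,d\mu=0$ for every smooth $F$. The support of a harmonic measure is a union of leaves \cite{Garnett}.

When $\dim M=3$ we use the following classical facts.
\begin{enumerate}
\item[(F1)] A minimal set is a compact leaf, all of $M$, or exceptional. An exceptional minimal set contains a loop with contracting linear holonomy, and so carries no transverse invariant measure \cite{Sacksteder}. It also contains a leaf with a Cantor set of ends (Duminy's theorem \cite{Duminy}).
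\item[(F2)] If $\Fc$ is transversely oriented, the union of its compact leaves is closed. The metric completion of each component of the complement is a compact manifold, bounded by finitely many compact leaves \cite[\S\S5.2, 6.1]{CC}.
\item[(F3)] If $\La=M$ is minimal, some leaf is not simply connected \cite[\S4]{Mat1}.
\end{enumerate}

\subsection{The action of $PSL(2,\R)$}

Let $\pi:T^1\La\to\La$ be the projection. We let $G=PSL(2,\R)$ act on $T^1\La$ on the left, so that the geodesic flow and the unstable and stable horocycle flows are, respectively,
$$
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\bar h_r=\begin{pmatrix}1&0\\r&1\end{pmatrix}.
$$
Thus $g_th_s=h_{e^ts}g_t$ and $g_t\bar h_r=\bar h_{e^{-t}r}g_t$. The fibres of $\pi$ are the orbits of the rotation group. The affine group $B$ is the upper triangular group, generated by $g$ and $h$. In $G$ we have the unique decomposition
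\begin{equation}\label{bruhat}
\begin{pmatrix}a&b\\p&d\end{pmatrix}=\bar h_{p/a}\;g_{2\log|a|}\;h_{b/a}\qquad(a\neq0).
\end{equation}

Up to orientation, $s+ie^{-t}\mapsto\pi(g_th_sx)$ uniformizes the leaf of $\pi(x)$. Let $X$ and $H$ be the generators of $g$ and $h$. In these coordinates $X=\partial_t$ and $H=e^{-t}\partial_s$. Hence, for a function $F$ on $\La$ regarded as a function on $T^1\La$,
\begin{equation}\label{casimir}
\Delta F=X^2F+XF+H^2F .
\end{equation}
In particular $B$-invariant measures have harmonic projections.

For a measure $\nu$ on $T^1\La$ we put $\nu_t=(g_t)_*\nu$. If $\nu$ is $h$-invariant, so is $\nu_t$. The word \emph{ergodic} will always mean invariant and ergodic for $h$.

\subsection{Contracting minimal sets}

Fix a smooth metric on the normal bundle of $\Fc$. Let $\alpha_t(x)$ be the logarithm of the norm of the linear holonomy along the geodesic segment of length $t$ with initial vector $x$. We say that a minimal set $\Mc\subset\La$ is \emph{contracting} if there is $T_0>0$ such that $\int\alpha_{T_0}\,dm<0$ for every $B$-invariant measure $m$ on $T^1\Mc$.

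\begin{lemma}\label{DKlemma}
If $\Fc$ is transversely conformal (for instance, if $\dim M=3$), then a minimal set $\Mc\subset\La$ without transverse invariant measure is contracting.
\end{lemma}

{\sc Proof:} Take the normal metric in the invariant conformal class. Then $\alpha_t(x)=\int_0^t\omega(g_ux)\,du$ for a leafwise closed $1$-form $\omega$. By a theorem of Deroin and Kleptsyn \cite[Theorem B]{DK}, $\Mc$ has a unique harmonic measure $\mu$, and the Lyapunov exponent of the holonomy along $\mu$-typical Brownian paths is negative. This exponent is a positive multiple of $\int\operatorname{div}\omega\,d\mu$ \cite{Candel2}. The sign of this integral is unaffected by a conformal change of the leafwise metric, so the theorem may be applied with a smooth metric.

If $m$ is $B$-invariant, then $\pi_*m=\mu$. Applying \eqref{casimir} to local primitives of $\omega$ and integrating gives $\int\omega\,dm=\int\operatorname{div}\omega\,d\mu<0$. $\square$

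\subsection{A criterion for invariance under the geodesic flow}

Fix a sequence $t_n\to+\infty$. A sequence $(x_n)$ in $T^1\La$ \emph{generates} a measure $\nu$ if, for every continuous $f$, the functions $s\mapsto f(g_{t_n}h_sx_n)$ converge weak-* in $L^\infty(\R)$ to the constant $\int f\,d\nu$. It is enough to test this convergence on intervals. If $\nu$ is ergodic, Birkhoff's theorem shows that $(g_{-t_n}x)$ generates $\nu$ for all $x$ in a set of full measure that does not depend on $(t_n)$. We call such points \emph{generic}.

\begin{lemma}\label{shear}
Suppose that $(x_n)$ generates $\nu$ and $(\gamma_nx_n)$ generates $\nu'$, where $\gamma_n\to\gamma\in G\setminus B$. Then $\nu=\nu'$, and this measure is $g$-invariant.
\end{lemma}

{\sc Proof:} Let $(a,p)$ be the first column of $\gamma$, so that $p\ne0$. Let $I$ be a compact interval on which $a+sp\ne0$. By \eqref{bruhat}, for large $n$ and $s\in I$ we have $h_s\gamma_n=\bar h_{r_n(s)}g_{c_n(s)}h_{\sigma_n(s)}$. Here $r_n$ is bounded, $c_n$ converges uniformly to $c(s)=2\log|a+sp|$, and $\sigma_n$ converges in $C^1$ to a diffeomorphism. Therefore
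$$
f(g_{t_n}h_s\gamma_nx_n)=f(g_{c(s)}\,g_{t_n}h_{\sigma_n(s)}x_n)+o(1).
$$
Average over $I$, let $n\to\infty$, and then shrink $I$ to a point $s$. We get $\nu'=\nu_{c(s)}$. The function $c$ takes every real value. $\square$

\medskip
The next statement is an easy case of a principle due to Sarig \cite{Sarig} and to Landesberg and Lindenstrauss \cite{LL}, who study Radon measures on a single hyperbolic manifold.

\begin{proposition}\label{inj}
If the injectivity radius of the leaves of $\La$ is bounded above, then every ergodic measure is $g$-invariant.
\end{proposition}

{\sc Proof:} Let $x$ be generic, let $x_n=g_{-t_n}x$, and let $\Gamma_n\subset G$ be the stabilizer of $x_n$. Along a subsequence, $\Gamma_n$ converges in the Chabauty topology to a group $\Gamma$. The upper and lower bounds on the injectivity radius pass to the limit, so $\Gamma$ uniformizes a surface with bounded injectivity radius. Discrete subgroups of $B$ are trivial or cyclic, and do not have this property. So there are $\gamma_n\in\Gamma_n$ converging to some $\gamma\notin B$, and Lemma~\ref{shear} applies. $\square$

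\subsection{Reduction of the Main Theorem}

\begin{theorem}\label{dichotomy}
Let $\Mc$ be a contracting minimal set. Either the horocycle flow on $T^1\Mc$ is uniquely ergodic, or $\Mc$ is an affine suspension and the ergodic measures on $T^1\Mc$ form a single periodic orbit $\{\nu_t\}$.
\end{theorem}

\begin{theorem}\label{support}
Assume that $\dim M=3$, or that all minimal sets of $\La$ are contracting. Then every ergodic measure is carried by $T^1\Mc$ for some minimal set $\Mc$.
\end{theorem}

\begin{theorem}\label{unique}
Let $\La$ be an arbitrary compact lamination by hyperbolic Riemann surfaces. If two $h$-invariant measures $\nu,\nu'$ have the same projection to $\La$, then $\nu_t-\nu'_t\to0$ weakly as $t\to+\infty$.
\end{theorem}

{\sc Proof of the Main Theorem.} We begin with a claim.

\medskip
(*) If a minimal set $\Mc\subset\La$ is an affine suspension, then $\Mc=M$ and $M$ is a torus bundle.

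\medskip
The deck group of a leaf of $\Mc$ preserves $\psi$, so it fixes $\infty$ and is trivial or cyclic. The leaves are thus planes or annuli, and (F1) gives $\Mc=M$. The unit vector field $\nabla\psi$ is continuous, because locally uniform convergence of Busemann functions implies $C^1$ convergence. Its image is $B$-invariant, so $B$ acts on $M$, with $\psi(g_th_sz)=\psi(z)+t$.

The set $\psi^{-1}(0)$ is locally the product of a horocyclic arc and a transversal. It is therefore a closed topological surface, and it is a global cross-section for $g$. It carries the flow $h$, which has no compact orbit, since a closed horocycle would produce arbitrarily short essential loops in a leaf. By the theorems of Poincar\'e and Kneser, its components are tori. This proves (*).

Suppose that $\La$ is an affine suspension. Then so are its minimal sets, and (*) applies. The compact $h$-invariant set $\nabla\psi(\psi^{-1}(0))$ carries an $h$-invariant measure. This measure is not $g$-invariant, and its projection is not harmonic because $\psi^{-1}(0)$ contains no leaf. This proves part 2.

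Suppose now that $\La$ is not an affine suspension. By (*), none of its minimal sets is. Let $\nu$ be ergodic. By Theorem~\ref{support} it lives over a minimal set $\Mc$. If $\Mc$ has no transverse invariant measure, then Lemma~\ref{DKlemma} and Theorem~\ref{dichotomy} show that $\nu$ is the only $h$-invariant measure on $T^1\Mc$, so $\nu_t=\nu$.

Otherwise, by (F1), $\Mc$ is a compact leaf or is $M$. We check that Proposition~\ref{inj} applies to $\Mc$, which is clear for a compact leaf. If $\Mc=M$, the transverse measure has full support and no atoms, so the square of any leafwise loop has trivial holonomy. By (F3) there is a closed geodesic with trivial holonomy. It lifts to all nearby leaves as loops of bounded length and geodesic curvature less than $1$, and such loops are essential. By minimality and compactness, every point is within bounded leafwise distance of one of them. So the injectivity radius is bounded, and again $\nu_t=\nu$.

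By ergodic decomposition all $h$-invariant measures are $g$-invariant. The rest of part 1, and the existence statement in part 3, follow from the theorem of Bakhtin and Mart\'\i nez.

Finally, in all cases there is $\ell>0$ such that every $h$-invariant measure is $g_\ell$-invariant. For an affine suspension this follows from (*) and the two cases just considered, with the second alternative of Theorem~\ref{dichotomy} now allowed. If $\pi_*\nu=\pi_*\nu'$, Theorem~\ref{unique} gives $\nu-\nu'=\nu_{n\ell}-\nu'_{n\ell}\to0$. This proves part 3. $\square$

\section{The horocycle flow over a contracting minimal set}

We shall prove that averages over long horocyclic arcs are equicontinuous. This route to unique ergodicity is that of Marcus \cite{Marcus} and Coud\`ene \cite{Coudene}. We have no local product structure, and we replace it by stable manifolds through most points of each arc. This comes from the theory of mostly contracting systems \cite{BV}, which was applied to foliated geodesic flows in \cite{BGM,AY}. Since our flows are only H\"older, we construct what we need directly.

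We regard $T^1\La$ as a subset of the smooth manifold of oriented directions tangent to $\Fc$, with a Riemannian distance $d$. That manifold is foliated by the preimages of the leaves, with the same holonomy as $\Fc$. By interpolation, the first leafwise derivatives of the Poincar\'e metric are H\"older. So the vector fields generating the action of $G$ are Lipschitz along plaques and H\"older across them. Gronwall's inequality gives $\beta>0$ such that
\begin{equation}\label{holder}
d(kx,ky)\le C\,d(x,y)^\beta\qquad\text{for }k=g_u\text{ or }h_u,\quad|u|\le1 .
\end{equation}

\begin{lemma}\label{shadow}
Let $\Mc$ be contracting. There is $\lambda>0$ such that for every $\eps>0$ there is $\delta>0$ with the following property. If $x\in T^1\Mc$, $y\in T^1\La$ and $d(x,y)<\delta$, then there are a compact set $E\subset[0,1]$ of measure at least $1-\eps$ and continuous functions $\sigma,c:E\to\R$ such that, for $s\ne s'$ in $E$ and $t\geq0$,
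$$
|c(s)|\le\eps,\qquad|\sigma(s)-s|\le\eps,\qquad\Big|\frac{\sigma(s')-\sigma(s)}{s'-s}-1\Big|\le\eps,
$$
$$
d\big(g_th_sx,\ g_{t+c(s)}h_{\sigma(s)}y\big)\le\eps e^{-\lambda t}.
$$
\end{lemma}

{\sc Proof:} \emph{Step 1: the set $E$.} Holonomy depends only on the homotopy class of a path. Hence there is $C_0$, independent of $T\geq 0$, such that $|\alpha_T(h_sx)-\alpha_T(x)|\le C_0$ when $|s|\le e^{-T}$. By subadditivity,
$$
\alpha_T(x)\le \frac1{T_0}\int_0^T\alpha_{T_0}(g_tx)\,dt+O(1).
$$
As $T\to\infty$, with $x\in T^1\Mc$ allowed to vary, every limit of the measures $\frac1T\int_0^T\!\int_0^1\delta_{g_th_sx}\,ds\,dt$ is $B$-invariant. So we can fix a large multiple $T$ of $\log2$ such that
$$
\int_0^1\alpha_T(h_sx)\,ds\le-C_0-3\qquad\text{for all }x\in T^1\Mc .
$$

Let $S_j(s)=\alpha_T(g_{jT}h_sx)$, and let $\mathcal P_j$ be the partition of $[0,1]$ into intervals of length $e^{-jT}$. Then $\mathbb E(S_j|\mathcal P_j)\le-C_0-3$ and $S_j\le\mathbb E(S_j|\mathcal P_{j+1})+C_0$. Apply Azuma's inequality to the bounded martingale differences $\mathbb E(S_j|\mathcal P_{j+1})-\mathbb E(S_j|\mathcal P_j)$. It gives $C_1$, depending on $\eps$ but not on $x$, such that
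$$
E=\Big\{s\in[0,1]:\ \sum_{j<n}S_j(s)\le C_1-2n\ \text{ for all }n\Big\}
$$
has measure at least $1-\eps$. From now on constants may depend on $\eps$, but not on $x,y,\delta$.

Holonomy maps along segments of length $T$ are uniformly $C^2$. By induction on $n$ and the mean value theorem, for $s\in E$ the holonomy along the geodesic of $h_sx$ is defined for all times $t\ge0$ on a ball of fixed radius, and multiplies distances to the centre by at most $Ce^{-t/T}$.

\emph{Step 2: following the leaf of $y$.} Let
$$
\Omega=\{(s,t)\in[0,1]\times[0,\infty):\ \operatorname{dist}(s,E)\le e^{-t}\}.
$$
For $p=(s,t)\in\Omega$ put $x_p=g_th_sx$, and join $x$ to $x_p$ by following first $h$ and then $g$. This path stays within bounded leafwise distance of the corresponding path for a point of $E$. So, for small $\delta$, holonomy along it takes the plaque of $y$ to a point $y_p$ of the normal disk at $x_p$, with $d(x_p,y_p)\le C\delta e^{-t/T}$. The map $p\mapsto y_p$ is continuous into the leaf $Gy$, and $\Omega$ is contractible. Hence $y_p=\Phi(p)y$ for a continuous map $\Phi:\Omega\to G$ with $\Phi(0,0)=1+O(\delta)$.

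Put $\lambda=\min(\beta/T,1/2)$ and $\delta_t=\delta^\beta e^{-\lambda t}$. Suppose that $p=(s,t)$ and $p'$ are joined by a vertical or horizontal segment in $\Omega$, corresponding to $x_{p'}=kx_p$ with $k$ as in \eqref{holder}. Then $ky_p$ and $y_{p'}$ lie in the same plaque, and \eqref{holder} gives
\begin{equation}\label{step}
\Phi(p')=\kappa\,k\,\Phi(p),\qquad\kappa=1+O(\delta_t).
\end{equation}

\emph{Step 3: coordinates.} Write $\Phi(s,t)=\bar h_{r}\,g_{t+c}\,h_{\sigma}$, where $r,c,\sigma$ are functions of $(s,t)$. At $t=0$ this is possible, and $r$, $c$, $\sigma-s$ are $O(\delta_0)$. By \eqref{step} and \eqref{bruhat}, as long as $r$ and $c$ are bounded by $1$, passing from $t$ to $t+u$ with $0\le u\le1$ has the effect
$$
r\mapsto e^{-u}r+O(\delta_t),\qquad c\mapsto c+O(\delta_t),\qquad\sigma\mapsto\sigma+O(e^{-t}\delta_t).
$$
For small $\delta$ the coordinates are therefore defined on all of $\Omega$. For $s\in E$ they satisfy
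$$
r(s,t)=O(\delta_t),\quad c(s,t)=c(s)+O(\delta_t),\quad\sigma(s,t)=\sigma(s)+O(e^{-t}\delta_t),
$$
where $c$ and $\sigma$ are continuous on $E$, and $c(s)$ and $\sigma(s)-s$ are $O(\delta_0)$. It follows that $g_{t+c(s)}h_{\sigma(s)}\Phi(s,t)^{-1}=1+O(\delta_t)$. For small $\delta$ this gives all the assertions except the one on difference quotients.

Let $s<s'$ be points of $E$, and define $t$ by $e^{-t}=s'-s$. The segment from $(s,t)$ to $(s',t)$ lies in $\Omega$, and \eqref{step} with $k=h_1$ gives $\sigma(s',t)-\sigma(s,t)=e^{-t}(1+O(\delta_0))$. Hence $\sigma(s')-\sigma(s)=(s'-s)(1+O(\delta_0))$. $\square$

\begin{lemma}\label{conseq}
Let $\Mc$ be contracting.
\begin{enumerate}
\item For $f$ continuous and $I$ a bounded interval, the family of functions $x\mapsto\int_If(g_th_sx)\,ds$, $t\ge0$, is equicontinuous on $T^1\Mc$.
\item $\Mc$ has an open neighbourhood $W$ in $\La$ with the following properties. The closure of any leaf meeting $W$ contains $\Mc$. If $\nu$ is $h$-invariant and $\nu(T^1\Mc)=0$, then $\nu_t(\pi^{-1}W)\to0$ as $t\to-\infty$.
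\end{enumerate}
\end{lemma}

{\sc Proof:} In Lemma~\ref{shadow}, the image under $\sigma$ of Lebesgue measure on $E$ is within $O(\eps)$ of Lebesgue measure on $[0,1]$ in total variation. This gives the first assertion for $I=[0,1]$. The general case follows from $g_th_{a+ls}=g_{t+\log l}\,h_s\,g_{-\log l}\,h_a$.

Next take $\eps=1/10$, and choose $W$ so that $\pi^{-1}W$ lies within $\delta$ of $T^1\Mc$. Let $N_t$ be the closed $e^{-\lambda t}$-neighbourhood of $T^1\Mc$. For $y\in\pi^{-1}W$ and $t\ge1$, the set of $s\in[0,1]$ with $g_th_sy\in N_t$ has measure at least $1/2$. So the closure of the leaf of $\pi(y)$ meets, and hence contains, $\Mc$. Since $\nu=(g_th_s)_*\nu_{-t}$ for all $s$, we also get $\nu_{-t}(\pi^{-1}W)\le2\nu(N_t)$, which tends to $0$. $\square$

\medskip
{\sc Proof of Theorem \ref{dichotomy}.} Let $\nu,\nu'$ be ergodic measures on $T^1\Mc$, with generic points $x,x'$. Choose $t_n\to\infty$ so that $g_{-t_n}x$ and $g_{-t_n}x'$ converge, say to $y$ and $y'$. Let $Z$ be the set of $z\in T^1\Mc$ such that the constant sequence $z$ generates a measure, which we denote by $\nu^z$. By equicontinuity, $Z$ is closed and contains $y$ and $y'$, with $\nu^y=\nu$ and $\nu^{y'}=\nu'$. It is $B$-invariant, and
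\begin{equation}\label{equiv}
\nu^{g_th_sz}=(g_t)_*\nu^z .
\end{equation}
With $\eps$ and $\delta$ as in Lemma~\ref{shadow}, we claim:

\medskip
(**) If $z,z'\in Z$ and $d(z,z')<\delta$, then $\nu^z=(g_c)_*\nu^{z'}$ for some $|c|\le\eps$.

\medskip
Indeed, for $s\in E$ we have $f(g_{t_n}h_sz)=f(g_{c(s)}g_{t_n}h_{\sigma(s)}z')+o(1)$. Average over the intersection of $E$ with a small interval around a density point $s_0$. Since $\sigma$ is bi-Lipschitz, it sends Lebesgue measure to an absolutely continuous measure. Letting $n\to\infty$ and then shrinking the interval gives (**) with $c=c(s_0)$.

Let $Y$ be the set of $z\in Z$ for which $\nu^z$ belongs to the orbit $\{\nu_t\}$. It is nonempty and $B$-invariant, and by (**) it is compact. So $\pi(Y)$ is a compact union of leaves, and $\pi(Y)=\Mc$. In particular some $z\in Y$ lies in the same fibre as $y'$. Either $z=y'$, or the two differ by a nontrivial rotation and Lemma~\ref{shear} applies. In both cases $\nu'=\nu^z$. Thus the ergodic measures form the single orbit $\{\nu_t\}$.

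By \eqref{equiv}, (**) and compactness of $Y$, this orbit is the image of finitely many bounded intervals of times. So $t\mapsto\nu_t$ is not injective. If it is constant, the flow is uniquely ergodic. Otherwise it has a least period $\ell>0$. Then no $\nu^z$ with $z\in Y$ is $g$-invariant, and Lemma~\ref{shear} shows that $\pi:Y\to\Mc$ is injective, hence a homeomorphism. Define $\psi:\Mc\to\R/\ell\Z$ by $\nu^z=\nu_{\psi(\pi z)}$ for $z\in Y$. It is continuous by (**), and $\psi(\pi g_th_sz)=\psi(\pi z)+t$ by \eqref{equiv}. So $\Mc$ is an affine suspension. $\square$

\section{The support of a measure invariant under the horocycle flow}

\subsection{A Liouville lemma}

If $\nu$ is $h$-invariant, \eqref{casimir} shows that $\mu_t=\pi_*\nu_t$ solves $\partial_t^2\mu_t+\partial_t\mu_t=\Delta\mu_t$ for all real $t$. The next lemma excludes such solutions in regions where mass spreads diffusively. Its test function is modelled on the self-similar barriers used for anti-concentration of martingales (compare \cite{AZ}).

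\begin{lemma}\label{liouville}
Let $U$ be a relatively open union of leaves of $\La$, and let $W\subset\La$ be open. Suppose that $V:U\to[1,\infty)$ is smooth, and that for some $C>0$
$$
|\nabla V|^2+|\nabla^2V|\le CV\ \text{ and }\ \Delta V\ge-C\ \text{ on }U,\qquad\Delta V\ge1\ \text{ on }U\setminus W .
$$
Then no $h$-invariant measure $\nu$ on $\pi^{-1}U$ satisfies $\lim_{t\to-\infty}\nu_t(\pi^{-1}W)=0$.
\end{lemma}

{\sc Proof:} Put $\beta=1/(2C+1)$. Suppose that $\nu$ exists. Replacing it by some $\nu_t$, we may assume that $\nu_t(\pi^{-1}W)\le\beta/4$ for all $t\le0$. For a large number $\tau_0$ and $t\le0$, set
$$
\tau=\tau_0-t,\qquad z=\beta V/\tau,\qquad u=\frac{\tau^{-\beta/2}}{1+z}.
$$
Then $|\nabla u|=O(u/\sqrt\tau)$, $|\nabla^2u|=O(u)$ and $u_{tt}=O(u/\tau^2)$. Moreover
$$
u_t=\frac u\tau\Big(\frac\beta2-1+\frac1{1+z}\Big),\qquad
\Delta u\le\frac u\tau\cdot\frac{-\beta\Delta V+2C\beta z}{1+z}.
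$$
Since $2C\beta=1-\beta$, we get $u_t+\Delta u\le\frac u\tau\big(-\frac\beta2+\frac{\beta(1-\Delta V)}{1+z}\big)$. So, for large $\tau_0$,
$$
\Delta u+u_t-u_{tt}\le\tau^{-1-\beta/2}\,\mathbf 1_W .
$$

Let $J(t)=\int(u-u_t+Xu)\,d\nu_t$. The bounds above allow differentiation under the integral, and give $\int H^2u\,d\nu_t=0$. By \eqref{casimir},
$$
J'(t)=\int(\Delta u+u_t-u_{tt})\,d\nu_t\le\frac\beta4\,\tau^{-1-\beta/2}.
$$
As $J(t)\to0$ when $t\to-\infty$, we obtain $\tau_0^{\beta/2}J(0)\le1/2$. But $\tau_0^{\beta/2}J(0)\to1$ as $\tau_0\to\infty$, by dominated convergence. $\square$

\subsection{A subharmonic function near a compact leaf}

\begin{proposition}\label{collar}
Let $\dim M=3$, and let $S$ be a two-sided compact leaf. Suppose that a collar $S\times(0,\delta]$ on one side of $S$ contains no compact leaf. Then on a smaller collar there is a smooth function $V$, tending to $+\infty$ at $S$, such that at the points of $\La$
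$$
\Delta V\ge1,\qquad|\nabla V|^2+|\nabla^2V|\le CV .
$$
\end{proposition}

The holonomy of $S$ may be infinitely tangent to the identity. We shall measure height in units of the displacement of the leaves, and correct it, as in homogenization theory, until its Laplacian is integrable with respect to height. The function $V$ is roughly the square of the height.

\medskip
{\sc Proof:} In coordinates $(z,y)\in S\times[0,\delta]$, the foliation is given by $dy=\theta(y)$, where $\theta(y)$ is a $1$-form on $S$ and $\theta(0)=0$. For $y>0$ the form $\theta(y)$ is not identically zero, since $S\times\{y\}$ is not a leaf. We write $d$ for the differential on $S$. In Steps 1 and 2 a prime denotes $\partial_y$. The leafwise differential is $d_\Fc=d+\theta\wedge\partial_y$, and integrability means that $d\theta+\theta\wedge\theta'=0$.

The conformal structure gives a smooth family $*=*_y$ of Hodge operators on the $1$-forms of $S$. Put $\Lambda=d_\Fc*d_\Fc$. On $\La$, the $2$-form $\Lambda u$ is $\Delta u$ times the Poincar\'e area form.

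Fix an area form $A$ on $S$ of total mass $1$. For a $2$-form $\xi$, let $R\xi=R_y\xi$ be the function with zero $A$-mean such that
$$
d*d(R\xi)=\Big(\int_S\xi\Big)A-\xi .
$$
For a $1$-form $\omega$ put $P\omega=\omega+dR(d*\omega)$. This is the projection onto co-closed forms along exact forms. We measure functions, $1$-forms and $2$-forms on $S$ in the Sobolev norms $H^4$, $H^3$ and $H^2$ respectively, all written $\|\cdot\|$. They dominate the $C^2$, $C^1$ and $C^0$ norms. The operators $R$ and $P$ are bounded and depend smoothly on $y$. Put
$$
n(y)=\|\theta(y)\|,\qquad w(y)=\Big(\int_SP\theta\wedge*P\theta\Big)^{1/2}.
$$

\emph{Step 1: the coordinates can be chosen so that $w\asymp n$ for small $y$.} Clearly $w=O(n)$. If $\theta'(0)$ is not exact, then $w\asymp y\asymp n$. If $\theta'(0)=df$, replacing $y$ by $e^{-f}y$ gives $\theta=O(y^2)$. In this case consider the equations
$$
d*_0\big(\theta(z,\sigma(z))-d\sigma\big)=0,\qquad\int_S\sigma A=y
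$$
for a function $\sigma$ on $S$. Their linearization at $\sigma=0$ is $(-d*_0d\sigma,\int\sigma A)$, an isomorphism onto the product of $\R$ and the $2$-forms of integral zero. The implicit function theorem and elliptic regularity give a smooth family of solutions $\sigma_y=y+O(y^2)$.

Use $(z,y)\mapsto(z,\sigma_y(z))$ as new coordinates. The new form $\theta$ is $(\theta(z,\sigma)-d\sigma)/\sigma'$. It is $O(y^2)$, and satisfies
$$
d*_0\theta=-d\log\sigma'\wedge*_0\theta,\qquad d\theta=\theta'\wedge\theta .
$$
Both right-hand sides are $O(yn)$. By the elliptic estimate, $\theta$ is within $O(yn)$ of a $*_0$-harmonic form. These forms make up a finite-dimensional space on which $P_0$ is the identity. Hence $w\asymp n$.

\emph{Step 2: the direction of $\theta$ varies slowly.} Put $\hat\theta=\theta/n$, and
$$
k=n'=\langle\theta',\hat\theta\rangle,\qquad v=n\hat\theta'=\theta'-k\hat\theta,\qquad j=\langle\theta'',\hat\theta\rangle .
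$$
Then $v\perp\hat\theta$, and differentiation gives
\begin{equation}\label{ode}
nk'=\|v\|^2+nj,\qquad nv'=-kv-\|v\|^2\hat\theta+n(\theta''-j\hat\theta).
\end{equation}
Our errors will be measured by
$$
a=\|v\|+n,\qquad b=\|\theta'\|\,\|v\|+n .
$$
We have $a^2=O(b)$ and $b=O(a)$. Also $a\to0$ as $y\to0$. This is clear if $\theta'(0)=0$, and otherwise $\hat\theta$ is smooth at $0$, so that $v=O(y)$.

By \eqref{ode}, $nb'=O(b)$ almost everywhere. Also by \eqref{ode}, applying $n\partial_y$ to the pair $(\hat\theta,y)$ gives $O(a)$, and applying it two or three times gives $O(b)$. The main point is that
\begin{equation}\label{integrable}
\int_0^\delta\frac{b}{n}\,dy<\infty .
\end{equation}
To prove it, consider the complex number $\zeta=k+i\|v\|$, whose modulus is $\|\theta'\|$. By \eqref{ode}, $n\zeta'=-i\|v\|\zeta+O(n)$ almost everywhere. The function $|\zeta|\arg\zeta$ is Lipschitz on the closed upper half-plane and smooth in its interior. So, almost everywhere,
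$$
n\,(|\zeta|\arg\zeta)'=-\|v\|\,|\zeta|+O(n)=-b+O(n).
$$
Since $|\zeta|\arg\zeta$ is bounded, \eqref{integrable} follows.

\emph{Step 3: an almost harmonic height.} Let $r=\int_y^\delta dy/w$, which tends to $\infty$ as $y\to0$ because $w=O(y)$. Put $D=\partial_r=-w\partial_y$ and $e=-\theta/w$, so that $d_\Fc=d+e\wedge D$. Regarding $b$ as a function of $r$, Steps 1 and 2 give
\begin{equation}\label{b}
\int_0^\infty b\,dr<\infty,\qquad Db=O(b).
\end{equation}
Define
$$
\chi_1=R(d*e),\qquad\omega=e+d\chi_1=Pe,\qquad\chi_3=R(\omega\wedge*\omega).
$$
Then $d*\omega=0$ and $\int_S\omega\wedge*\omega=1$. The quantities $w/n$, $e$, $\chi_1$, $\omega$, $*\omega$, $\chi_3$ are smooth functions of $(\hat\theta,y)$, with bounded derivatives. By Step 2 and the chain rule, $D$ sends each of them to $O(a)$, while $D^2$ and $D^3$ send each of them to $O(b)$. For any function $u$ on the collar, expanding $\Lambda$ gives
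\begin{equation}\label{expand}
\Lambda u=d*du+O\big(n\|u\|+\|Du\|+\|D^2u\|\big).
\end{equation}

Since $d_\Fc(r+\chi_1)=\omega+(D\chi_1)e$, we have
$$
\Lambda(r+\chi_1)=\xi+O(b),\qquad\text{where }\ \xi=d*\big((D\chi_1)e\big)+e\wedge D(*\omega).
$$
Here $\xi=O(a)$, and $D\xi$ and $D^2\xi$ are $O(b)$. The form $D(*\omega)$ is closed and $e-\omega$ is exact. Hence, using the symmetry of the pairing $\int\cdot\wedge*\,\cdot$,
$$
\int_S\xi=\int_S\omega\wedge D(*\omega)=\frac12D\!\int_S\omega\wedge*\omega+\frac12\int_S\omega\wedge(D*)\omega=O(n).
$$
Let $\chi_2=R\xi$. Then $\chi_2=O(a)$, while $D\chi_2$ and $D^2\chi_2$ are $O(b)$. By \eqref{expand}, $\Lambda\chi_2=-\xi+O(b)$. So the function $\rho=r+\chi_1+\chi_2$ satisfies
\begin{equation}\label{rho}
\rho=r+O(1),\qquad d_\Fc\rho=\omega+O(a),\qquad\Lambda\rho=O(b).
\end{equation}

\emph{Step 4: the function $V$.} For a small $\eps\in(0,1)$ define
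$$
q(r)=1+\frac1\eps\int_0^\infty\frac{x\,b(x)}{\cosh\eps(r-x)}\,dx,
$$
and let $\Psi$ be the function with second derivative $q$ and $\Psi(0)=D\Psi(0)=0$. Then $|Dq|\le\eps q$ and $|D^2q|\le\eps q$. By the second part of \eqref{b}, $rb(r)=O(\eps q(r))$, with a constant independent of $\eps$. Also,
$$
0\le D\Psi(r)-r\le C_\eps\int_0^\infty x\,b(x)\min\big(1,\exp(\eps(r-x))\big)\,dx=o(r),
$$
by the first part of \eqref{b} and dominated convergence. In particular $\Psi(r)\sim r^2/2$ and $q(r)=O(r)$. Set
$$
V=\Psi(\rho)+q(r)\chi_3 .
$$
By \eqref{rho} and \eqref{expand}, for large $r$ and with constants independent of $\eps$,
\begin{align*}
\Lambda\Psi(\rho)&=q(\rho)\,d_\Fc\rho\wedge*d_\Fc\rho+O(rb)=q(r)\big(\omega\wedge*\omega+O(\eps+a)\big),\\
\Lambda(q\chi_3)&=q(r)\big(A-\omega\wedge*\omega+O(\eps+a)\big).
\end{align*}
Fixing $\eps$ small, we get $\Lambda V\ge A/2$ for large $r$. Finally $V\sim r^2/2$, and the first and second leafwise derivatives of $V$ are $O(r)$. A constant multiple of $V$ has the required properties. $\square$

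\subsection{Proof of Theorem \ref{support}}

Let $\nu$ be ergodic, and suppose that it is not carried by any $T^1\Mc$. Then it gives zero mass to each of these sets.

We first find an open union of leaves $U\subset M$ that carries $\pi_*\nu$, such that all minimal sets in $\La\cap U$ are contracting. We also find a smooth proper function $V_1:U\to[0,\infty)$ such that, on $\La\cap U$:
\begin{itemize}
\item $|\nabla V_1|^2+|\nabla^2V_1|\le C(1+V_1)$;
\item $\Delta V_1\ge0$, with strict inequality where $V_1>0$;
\item $\Delta V_1\ge1$ outside a compact set $K\subset \La\cap U$.
\end{itemize}
If all minimal sets of $\La$ are contracting, take $U=M$, $V_1=0$ and $K=\La$.

If $\dim M=3$, we may lift $\nu$ to a double cover and take an ergodic component, so we assume that $\Fc$ is transversely oriented. By our assumption on $\nu$, the manifold $M$ is not minimal, and a generic point does not lie over a compact leaf. By (F2) and ergodicity, $\pi_*\nu$ is carried by a component $U$ of the complement of the compact leaves. The minimal sets in $\La\cap U$ are exceptional, hence contracting by (F1) and Lemma~\ref{DKlemma}. Outside a compact set, $U$ consists of finitely many collars. On each of them take the function $V$ of Proposition~\ref{collar} and put $V_1=\eta(V)$. Here $\eta$ is smooth and convex, vanishes on $(-\infty,N]$ for a large $N$, and has slope $1$ on $[N+1,\infty)$. Extend $V_1$ by zero.

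By the maximum principle, every minimal set in $\La\cap U$ lies in the compact set $\{V_1=0\}$. There are only finitely many of them. Otherwise a Hausdorff limit of distinct ones would contain a contracting minimal set $\Mc$, and by Lemma~\ref{conseq} infinitely many of them would contain $\Mc$. Let $W$ be the union of their neighbourhoods given by Lemma~\ref{conseq}. Then $\nu_t(\pi^{-1}W)\to0$ as $t\to-\infty$.

There is a smooth function $F$ on $M$ with $\Delta F>0$ on the compact set $K\setminus W$. If not, the Hahn--Banach theorem would give a harmonic measure on $K\setminus W$. Its support would contain a minimal set, whereas $K\setminus W$ contains none.

For small $\eps>0$, the Laplacian of $V_1+\eps F$ is bounded below on $\La\cap U$, and bounded below by a positive constant outside $W$. After multiplying by a constant and adding another, this function satisfies the hypotheses of Lemma~\ref{liouville}. This is a contradiction. $\square$

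\section{Uniqueness of the lift invariant under the horocycle flow}

No transverse regularity is needed in this section.

\medskip
{\sc Proof of Theorem \ref{unique}.} Let $k_\theta$, $|\theta|<\pi/2$, be the rotation matrix of angle $\theta$. The measure $\int(k_\theta)_*\nu\,d\theta$ depends only on $\pi_*\nu$, so $\int(g_tk_\theta)_*(\nu-\nu')\,d\theta=0$. By \eqref{bruhat},
$$
g_tk_\theta=\bar h_{e^{-t}\tan\theta}\;g_{t+2\log\cos\theta}\;h_{-\tan\theta}.
$$
The last factor preserves $\nu$ and $\nu'$, and the first tends to the identity as $t\to+\infty$. For a continuous function $f$, put $\varphi(t)=\int f\,d(\nu_t-\nu'_t)$. This function is bounded and uniformly continuous, and dominated convergence gives
$$
\lim_{t\to+\infty}\int_{-\pi/2}^{\pi/2}\varphi(t+2\log\cos\theta)\,d\theta=0 .
$$
The integral is the convolution of $\varphi$ with an integrable kernel, whose Fourier transform
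$$
\int_{-\pi/2}^{\pi/2}(\cos\theta)^{2i\xi}\,d\theta=\sqrt\pi\,\frac{\Gamma(\frac12+i\xi)}{\Gamma(1+i\xi)}
$$
has no real zero. The Wiener--Pitt Tauberian theorem \cite[Theorem 9.7]{Rudin} then gives $\varphi(t)\to0$ as $t\to+\infty$. $\square$

\medskip
Thus, on any compact lamination, the geodesic flow drives every horocycle-invariant lift of a harmonic measure to the $B$-invariant lift.

\section{Some consequences and examples}

\subsection{Foliations of $3$-manifolds}

\begin{corollary}
In the setting of the Main Theorem, every harmonic measure is carried by the union of the minimal sets of $\La$. If $\La$ is not an affine suspension, the horocycle flow has exactly one ergodic measure over each minimal set, and no other ergodic measure.
\end{corollary}

{\sc Proof:} The first statement follows from Theorem~\ref{support}, applied to the ergodic components of the lift. By Theorem~\ref{support} and the Main Theorem, it remains to see that a minimal set has only one harmonic measure. This is clear for a compact leaf, and follows from Theorem~\ref{dichotomy} when there is no transverse invariant measure.

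In the remaining case $M$ is minimal and, up to a double cover, has no holonomy. Its holonomy pseudogroup is then topologically conjugate to a minimal group of rotations \cite{Sacksteder}, so the transverse invariant measure is unique up to scale. The leaves have polynomial growth \cite{Plante}. For leaves of subexponential growth, every harmonic measure comes from a transverse invariant measure \cite{Kaimanovich}. $\square$

\medskip
The first statement was proved in \cite{DK} when there is no transverse invariant measure, and when the Laplacian is invariant under a transverse foliation.

\subsection{Transversely conformal foliations}

The next corollary holds in any codimension. Its second part replaces the affine group by the horocycle flow in \cite[Corollary 1]{BM}.

\begin{corollary}
Let $\Fc$ be transversely conformal, and suppose that $\La$ has no transverse invariant measure.
\begin{enumerate}
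\item Every harmonic measure has exactly one $h$-invariant lift. All $h$-invariant measures are $g$-invariant if and only if no minimal set of $\La$ is an affine suspension.
\item If $\La$ is minimal and is not an affine suspension, the horocycle flow is uniquely ergodic.
\item If the action of $B$ on $T^1\La$ is minimal, so is the horocycle flow.
\end{enumerate}
\end{corollary}

{\sc Proof:} The minimal sets are contracting, and there are finitely many of them, as we saw in Section 3.3. By Theorems~\ref{dichotomy} and~\ref{support}, for any $h$-invariant $\nu$ the map $t\mapsto\nu_t$ is a finite sum of periodic maps. An almost periodic function tending to zero vanishes, so Theorem~\ref{unique} gives uniqueness of the lift. The rest of 1 and 2 follows from the same two theorems, together with the measure on $\nabla\psi(\psi^{-1}(0))$ constructed in Section 1.5.

If $B$ acts minimally, then $\La$ is minimal. It is not an affine suspension, since the image of $\nabla\psi$ would be a proper closed invariant set. The unique $h$-invariant measure is $B$-invariant, so it has full support. Hence $h$ is minimal. $\square$

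\medskip
Part 3 answers, for these foliations, the question studied in \cite{MMV,Mat1}.

\subsection{A counterexample in dimension four}

Let $\Gamma\subset SL(2,\R)$ be a torsion-free cocompact lattice. Its linear action on $\R P^2=\R^2\cup\R P^1$ defines a flat bundle $M$ over a closed hyperbolic surface. This is a closed $4$-manifold with a real analytic foliation. Its leafwise unit tangent bundle is $(SL(2,\R)/\Gamma\times\R P^2)/\pm1$, with the diagonal action.

There are two minimal sets. One is the compact leaf given by the origin. The other is given by $\R P^1$, and is a circle bundle over the surface. By the Main Theorem, neither is an affine suspension.

Nevertheless, the product of Haar measure and the Dirac mass at $(1,0)\in\R^2$ is $h$-invariant and not $g$-invariant. The norm on $\R^2$ descends to $M$, and the projection of this measure is carried by the set where the norm equals $1$. That set contains no leaf, so the projection is not harmonic. Thus part 1 of the Main Theorem and Theorem~\ref{support} do not extend to all foliations of $4$-manifolds.

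\subsection{A harmonic measure with two lifts}

The function $\phi(v)=(2\pi|v|^2-1)e^{-\pi|v|^2}$ on $\R^2$ has Fourier transform $-\phi$. The dual of a unimodular lattice $L\subset\R^2$ is a rotation of $L$, so Poisson summation gives $\sum_{v\in L}\phi(v)=0$. Grouping the nonzero vectors by lines, we obtain
$$
\sum_{\pm v\in L\ \text{primitive}}F(|v|)=1,\qquad\text{where }\ F(r)=\sum_{n\ne0}(2\pi n^2r^2-1)e^{-\pi n^2r^2}.
$$
The function $F$ is positive. For $r^2\ge1/(2\pi)$ this is seen term by term. For smaller $r$ it follows from the formula $F(r)=1-4\pi r^{-3}\sum_{n\ge1}n^2e^{-\pi n^2/r^2}$, given by Poisson summation in one variable.

Let $m$ be the Haar probability measure on the space $\mathcal X$ of unimodular lattices. Choose $L$ according to $m$, choose a primitive pair $\pm v$ with probability $F(|v|)$, and rotate $L$ so that $v$ becomes horizontal. Call $m'$ the law of the resulting lattice. The pairs $(L,\pm v)$ form the homogeneous space $G/\{h_n\}_{n\in\Z}$. By the Iwasawa decomposition of its Haar measure, $m'$ is an average of the invariant measures on closed $h$-orbits. So $m'$ is $h$-invariant and differs from $m$. By construction, its average under rotations is $m$.

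Let $\La$ be the flat bundle over a closed hyperbolic surface $S$ whose fibre is the one-point compactification of $\mathcal X$, so that $T^1\La=T^1S\times(\mathcal X\cup\{\infty\})$ with the diagonal action. It is a compact lamination. The products of Liouville measure with $m$ and with $m'$ are distinct $h$-invariant lifts of the same harmonic measure. So the conclusion of Theorem~\ref{unique} cannot be improved to $\nu=\nu'$, even when the projection is harmonic.

\end{document}
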